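\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\setminus\smallsetminus
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CB}{{\cal B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Cons}[Thm]{Construction}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Reciprocals of Affine Subspaces of Finite Fields\\
beyond the Square Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reciprocals of an affine subspace of $\BF_{q^n}$ lie in no
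affine hyperplane once its dimension exceeds $d+8\sqrt n$, where $d$ is the
largest proper divisor of~$n$. Weil's bound gives this only above dimension
$n/2$, and subfields show that it fails in dimension~$d$. The threshold is
thereby determined asymptotically for almost all~$n$, and up to a bounded factor
for all composite~$n$. For prime $n$ it follows that every component of the
inverse function is an affine disperser for dimension $8\sqrt n+2$, and that the
reciprocals of a subspace of dimension $k$ span at least $\min(n,\gamma k^2)$
dimensions for an absolute constant $\gamma>0$. If moreover $q=2$, we solve
$xy=1$ with $x$ and $y$ in prescribed affine subspaces, in a range where
estimates for Kloosterman sums say nothing.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

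Consider the field $L=\BF_{q^n}$ for $n\ge2$, with its trace map
$\Tr\colon L\to\BF_q$. By a \emph{flat} we mean an affine $\BF_q$-subspace
of~$L$. The \emph{components} of the inverse function are the functions
$x\mapsto\Tr(c/x)$ for $c\in L^\times$. Let $\nu(q,n)$ be the largest dimension
of a flat $X$ such that some component is constant on $X\setminus\{0\}$. In other
words, it is the largest dimension of a flat whose reciprocals lie in an affine
hyperplane. In the theory of Boolean functions this kind of invariant measures
\emph{normality} \cite{Charpin}, and a function which is non-constant on all
flats of dimension $k$ is called an \emph{affine disperser} for dimension~$k$.

\medskip
{\bf The problem:}
Let $\ell$ be the least prime factor of~$n$, and set $d:=n/\ell$. The subfield
$\BF_{q^d}$ shows that $\nu(q,n)\ge d$. Weil's bound for Kloosterman sums shows
that $\nu(q,n)\le n/2+O(1)$, and it carries no information on flats with fewer
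than $q^{n/2}$ elements. For odd $n$ this leaves a wide gap. We know of no better
upper bound in the literature, even for prime~$n$, where there is no intermediate
field to cause trouble. The problem is to decide whether subfields account for
the true size of $\nu(q,n)$.

\medskip
{\bf The main result:}
In Theorem \ref{Main} we prove that no component is constant on a flat of
dimension $k$ with $k(k-d)>64n$. In Corollary \ref{Nu} we deduce that
$$d\ \le\ \nu(q,n)\ \le\ d+\min\bigl(64\ell,\;8\sqrt n\,\bigr)$$
for all $q$ and~$n$. Thus $\nu(q,n)\le9d$ for all composite~$n$, and
$\nu(q,n)\sim d$ whenever $\ell=o(\sqrt n)$. For prime $n$ the bound drops from
$n/2$ to $8\sqrt n+1$.

The result passes to the sums of a component over the cosets of an arbitrary
subspace (Theorem \ref{Derivatives}), which for $q=2$ are its derivatives of all
orders. So a component has almost maximal algebraic degree on every flat of
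dimension much larger than $d+\sqrt n$ (Corollary \ref{Degree}). For smaller
flats and prime~$n$ we show in Theorem \ref{Span} that passing to reciprocals at
least squares the dimension, up to a constant factor.

\medskip
{\bf The method:}
A component is a linear combination of the $n$ conjugates $x^{-q^j}$. As a
polynomial in the coordinates of~$x$, the quotient $x^{q^{j+u}}/x^{q^j}$ has
degree only $(q-1)u$. We multiply the component by a product of conjugates
$x^{q^i}$ whose indices leave one long gap in $\BZ/n\BZ$ and otherwise only
shorter gaps. Then a single term of the result has larger degree than all the
others. It survives on $X$ provided that its factors stay linearly independent
there. The work lies in arranging this for an arbitrary flat. What can go wrong
is a linear relation between two short runs of conjugates. We show that the
shifts admitting such a relation form an approximate subgroup of $\BZ/n\BZ$, use
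Kneser's theorem to prove that they are rare, and deal with them in order of
their severity.

\medskip
{\bf A special case:}
Suppose that $q=2$ and that $n$ is prime. Then several long gaps can be used at
once. In Theorem \ref{Hyperbola} we show that the hyperbola $xy=1$ meets
$X\times Y$ for any flat $Y$ of codimension $m\ge1$ and any flat $X$ of dimension
$k\ge10(mn^3)^{1/4}$. For $k=\delta n$ with any fixed $\delta>0$ this allows $m$
to be a positive proportion of~$n$. Weil's bound needs $k$ larger than
about $n/2+m$.

\medskip
{\bf Outlook:}
For prime $n$ and fixed $q$ the comparison with a random function suggests that
$\nu(q,n)=O(\log n)$. We do not prove this. Nor do we prove that the values of a
component are equidistributed on the flats in question, that is, we obtain no
real cancellation in Kloosterman sums over them.

\medskip
{\bf Relation with other work:}
Subspaces that are closed under inversion were classified by Goldstein,
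Guralnick, Small and Zelmanov \cite{GGSZ}. Kolomeec and Bykov \cite{KB}
determined the flats whose reciprocals again form a flat. Csajb\'ok
\cite{Csajbok} and Mattarei \cite{Mattarei} bounded the number of reciprocals of
one subspace that lie in another of the same dimension. Sums of reciprocals from
the special subspaces that imitate short intervals were studied by Shparlinski
and Zumalac\'arregui \cite{SZ}. Wu and Zhu \cite[\S8.2.1]{WZ} call the dimension
in Theorem \ref{Span} the reciprocal rank and record that it is at least~$k$.
The work of Carlet \cite{Carlet}, of Carlet, Feukoua and S\u{a}l\u{a}gean
\cite{CFS} and of Cheng \cite{Cheng} concerns sums and degrees on flats of the
$L$-valued inverse function. It yields information on some component, whereas we
treat each one.

The first explicit affine dispersers for sublinear dimension are the algebraic
ones of Ben-Sasson and Kopparty \cite{BK}, which reach dimension $O(n^{4/5})$.
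The much more elaborate constructions of Shaltiel \cite{Shaltiel} and Li
\cite{Li} reach $n^{o(1)}$ and $O(\log n)$. We do not compete with these two; our
subject is one particular classical function.

The idea of multiplying $\Tr(c/x)$ by a product of spaced conjugates is due to
Nawaz, Gong and Gupta \cite{NGG}, who used it on the whole field to bound the
algebraic immunity by about $2\sqrt n$. That the absence of subfields forces a
kind of expansion was exploited for dispersers and extractors in \cite{BK} and by
DeVos and Gabizon \cite{DG}. Our contribution is the choice of a multiplier that
is adapted to an arbitrary flat.

\medskip
{\bf Structure of the paper:}
Section \ref{Conj} is about linear relations between the conjugates of a
subspace; reciprocals do not occur in it. Section \ref{Recip} contains the main
theorem, its consequences, and the bound for small flats. Section \ref{Special}
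treats the hyperbola.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The conjugates of a subspace}
\label{Conj}

\subsection{Setup}

We keep $L$, $\ell$ and $d$ as above. Fix a flat $X=x_0+V$, where $V\subset L$ is
an $\BF_q$-subspace of dimension $k\ge1$, and set $X^\circ:=X\setminus\{0\}$. For
integers $i\le j$ the \emph{interval} $[i,j]$ is the image of $\{i,\ldots,j\}$ in
$\BZ/n\BZ$, and its \emph{length} is its cardinality. For any $j\in\BZ/n\BZ$ we
set
$$\lambda_j(x):=x^{q^j}\qquad\hbox{and}\qquad
\mu_j:=\lambda_j|V\ \in\ V^\vee:=\Hom_{\BF_q}(V,L).$$
The space $V^\vee$ has dimension $k$ over~$L$. Spans and linear independence in
$V^\vee$ are always meant over~$L$.

Choose affine coordinates $X\cong\BF_q^k$. The \emph{degree} $\deg(f)$ of a
function $f\colon X\to L$ is the least total degree of a polynomial over $L$ that
represents it. It does not depend on the coordinates and satisfies
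$\deg(fg)\le\deg(f)+\deg(g)$. The function $\lambda_j|X$ has degree~$1$ and
linear part~$\mu_j$.

\begin{Lem}\label{TopForm}
Consider a subset $I\subset\BZ/n\BZ$ such that the $\mu_i$ for $i\in I$ are
linearly independent, and integers $0\le e_i<q$. Then the function
$\prod_{i\in I}\lambda_i^{e_i}$ on $X$ has degree exactly $\sum_{i\in I}e_i$.
\end{Lem}

\begin{Proof}
The graded ring associated to the filtration by degree is the quotient of
$\Sym_L(V^\vee)$ by the $q$-th powers of the coordinates. Since the $q$-th power
map is additive, the same ideal is generated by the $q$-th powers of any basis
of~$V^\vee$. Take a basis that contains the given~$\mu_i$. Then
$\prod_{i\in I}\mu_i^{e_i}$ is visibly non-zero in the quotient.
\end{Proof}

Let $L[\tau]$ be the ring of polynomials $\sum_ia_ix^{q^i}=\sum_ia_i\tau^i$ with
coefficients in $L$ under composition. Its degree in $\tau$ is written
$\deg_\tau$ and is additive in products. Let $A^{(j)}$ be obtained from
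$A\in L[\tau]$ by applying $\lambda_j$ to the coefficients. As maps from $L$ to
$L$ we then have $\lambda_j\circ A=A^{(j)}\circ\lambda_j$.

\begin{Lem}\label{Ore}
\begin{itemize}
\item[(a)] If $A\in L[\tau]$ vanishes on $V$ and $\deg_\tau A<k$, then $A=0$.
\item[(b)] For any $j$ the elements $\mu_j,\ldots,\mu_{j+k-1}$ are linearly
independent.
\item[(c)] For any non-zero $A,B\in L[\tau]$ there exist non-zero
$C,D\in L[\tau]$ with $CA=DB$ and $\deg_\tau C\le\deg_\tau B$ and
$\deg_\tau D\le\deg_\tau A$.
\end{itemize}
\end{Lem}

\begin{Proof}
In (a) the polynomial $A$ has $q^k$ roots and ordinary degree less than~$q^k$.
Part (b) is (a) for the subspace $\lambda_j(V)$. For (c) set
$m:=\deg_\tau A+\deg_\tau B$. On the pairs within the stated bounds,
$(C,D)\mapsto CA-DB$ is an $L$-linear map from a space of dimension $m+2$ to one
of dimension $m+1$. Any non-zero pair in its kernel has both entries non-zero.
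\end{Proof}

\subsection{Relations between conjugates}

\begin{Def}\label{RelDef}
A \emph{relation} for an index $j\in\BZ/n\BZ$ is a pair $(A,B)$ of non-zero
elements of $L[\tau]$ such that $A\circ\lambda_j=B$ on~$V$. For any integer
$h\ge0$ we let $R_h\subset\BZ/n\BZ$ be the set of indices that possess a relation
with $\deg_\tau A=\deg_\tau B\le h$.
\end{Def}

The requirement of equal degrees removes the trivial relations between
neighboring conjugates. It costs only a small shift:

\begin{Lem}\label{Balance}
If $j$ has a relation $(A,B)$ with $\deg_\tau A\le h$ and $\deg_\tau B\le h$,
then $j\in R_h+[-h,h]$.
\end{Lem}

\begin{Proof}
Set $u:=\deg_\tau A-\deg_\tau B$, so that $|u|\le h$. If $u\ge0$, then
$(A^{(u)},\tau^uB)$ is a relation for $j+u$. If $u<0$, then $(A\tau^{-u},B)$ is a
relation for $j+u$. In either case both entries have the same degree, which is at
most~$h$. Thus $j+u\in R_h$.
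\end{Proof}

\begin{Lem}\label{ApproxGroup}
\begin{itemize}
\item[(a)] We have $0\in R_h$ and $-R_h=R_h$.
\item[(b)] We have $R_h+R_{h'}\subset R_{h+h'}$.
\item[(c)] If $2h<k$, then $|R_h|\le n/(k-2h)$.
\end{itemize}
\end{Lem}

\begin{Proof}
The pair $(1,1)$ is a relation for~$0$. If $(A,B)$ is a relation for~$a$, then
$(B^{(-a)},A^{(-a)})$ is one for~$-a$. This proves (a).

For (b) take relations $(A,B)$ for $a\in R_h$ and $(A',B')$ for $a'\in R_{h'}$ as
in Definition \ref{RelDef}. By Lemma \ref{Ore} (c) there are non-zero $C,D$ with
$CB^{(a')}=DA'$ and $\deg_\tau C\le h'$. On $V$ we then have
$$CA^{(a')}\circ\lambda_{a+a'}\ =\ CB^{(a')}\circ\lambda_{a'}
\ =\ DA'\circ\lambda_{a'}\ =\ DB'.$$
Both $CA^{(a')}$ and $DB'$ have the same degree as $CB^{(a')}=DA'$, and this
degree is at most $h+h'$. Hence $a+a'\in R_{h+h'}$.

For (c) suppose that two distinct elements of $R_h$ differ by the class of an
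integer $u>0$. By (a) and (b) this class has a relation $(A,B)$ with
$\deg_\tau A=\deg_\tau B\le2h$. Then $A\tau^u-B$ vanishes on $V$ and is non-zero,
because its two terms have different degrees. Lemma \ref{Ore} (a) shows that
$u+2h\ge k$. So the elements of $R_h$ are spaced at least $k-2h$ apart around
$\BZ/n\BZ$. As $k\le n$, the bound also holds if $|R_h|=1$.
\end{Proof}

We use Kneser's theorem \cite{Kneser} in the following form: if $S$ and $T$ are
non-empty subsets of a finite abelian group and $S+T$ has trivial stabilizer,
then $|S+T|\ge|S|+|T|-1$. In $\BZ/n\BZ$ the hypothesis holds whenever
$|S+T|<\ell$.

\begin{Prop}\label{Rare}
For any integer $h$ with $1\le h\le(k-d)/4$ we have
$$|R_h|-1\ \le\ \frac{16\,nh}{k(k-d)}.$$
\end{Prop}

\begin{Proof}
Set $r:=\lfloor(k-d)/4h\rfloor$, so that $r\ge(k-d)/8h$ and
$k-2rh\ge(k+d)/2$. By Lemma \ref{ApproxGroup} (c) we have
$$|R_{rh}|\ \le\ \frac{2n}{k+d}\ <\ \frac nd\ =\ \ell.$$
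For every $i\le r$ the set $R_{(i-1)h}+R_h$ lies in $R_{ih}\subset R_{rh}$, so
Kneser's theorem applies to it. By induction on $i$ we obtain
$|R_{ih}|\ge i(|R_h|-1)+1$. Therefore $r(|R_h|-1)\le2n/k$, and the claim follows.
\end{Proof}

\subsection{Windows}
\label{Windows}

In this subsection we assume that $k\ge4$ and set $s:=\lfloor k/2\rfloor$. For
any $j\in\BZ/n\BZ$ we set
$$H_j:=\langle\mu_j,\ldots,\mu_{j+s-1}\rangle\subset V^\vee
\qquad\hbox{and}\qquad\Delta(j):=\dim(H_0+H_j)-s.$$
Each $H_j$ has dimension $s$ by Lemma \ref{Ore} (b).

\begin{Prop}\label{Close}
If $\Delta(j)\le h<s$, then $j\in R_h+[-h,h]$.
\end{Prop}

\begin{Proof}
The intersection $H_0\cap H_j$ has dimension at least $s-h$, while
$\langle\mu_j,\ldots,\mu_{j+h}\rangle$ has codimension $s-h-1$ in~$H_j$. So these
two spaces share a non-zero element. This yields a relation $(A,B)$ for $j$ with
$\deg_\tau A\le h$ and $\deg_\tau B<s$. In the same way there is a relation
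$(A',B')$ for $j$ with $\deg_\tau A'<s$ and $\deg_\tau B'\le h$.

By Lemma \ref{Ore} (c) we have $CA=DA'$ for non-zero $C,D$ of degree less
than~$s$. Then $CB-DB'$ vanishes on $V$ and has degree at most $2s-2<k$, so it is
zero. It follows that
$$\deg_\tau A-\deg_\tau B\ =\ \deg_\tau A'-\deg_\tau B'.$$
If this number is non-negative, both $A$ and $B$ have degree at most~$h$.
Otherwise both $A'$ and $B'$ do. Now apply Lemma \ref{Balance}.
\end{Proof}

\begin{Def}\label{SparseDef}
A finite family $\CB$ of intervals of length at most $s$ is called \emph{sparse}
if, for every integer $r\ge1$, fewer than $r$ of its members contain an index $j$
with $\Delta(j)\le2r$.
\end{Def}

\begin{Prop}\label{Net}
For any sparse family $\CB$ there is a subset $N\subset\BZ/n\BZ$ with $-1\in N$
such that:
\begin{itemize}
\item[(a)] The $\mu_i$ for $i\in N$ are linearly independent modulo~$H_0$.
\item[(b)] For every index $j$ in a member of $\CB$, the interval $[j,j+s-1]$
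meets~$N$.
\end{itemize}
\end{Prop}

\begin{Proof}
Number the members $B_1,B_2,\ldots$ in increasing order of the minimum of
$\Delta$ on them. Sparseness then says that $\Delta(j)>2r$ for all $j\in B_r$.
Begin with $N=\{-1\}$, which satisfies (a) by Lemma \ref{Ore} (b). We go through
the members in order and add at most two indices for each, preserving (a).

Suppose that we have reached~$B_r$, so that $|N|\le2r-1$. Let $Z$ be the span of
$H_0$ and the $\mu_i$ for $i\in N$, and let $j$ be the first index of~$B_r$. As
$\dim(H_0+H_j)>s+2r>\dim Z$, the space $H_j$ is not contained in~$Z$. Take the
\emph{largest} $u\le s-1$ with $u\ge0$ and $\mu_{j+u}\notin Z$, and add $j+u$
to~$N$. This achieves (b) for the indices $j,\ldots,j+u$.

If $B_r$ is not yet exhausted, it contains $j':=j+u+1$. The space
$Z':=Z+\langle\mu_{j+u}\rangle$ has dimension at most $s+2r$, so it does not
contain~$H_{j'}$. Choose $u'$ with $u+1\le u'\le u+s$ and $\mu_{j+u'}\notin Z'$,
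and add $j+u'$ to~$N$. By the maximality of $u$ we have $u'\ge s$. For every $v$
with $u+1\le v\le s-1$ we thus have $0\le u'-v\le s-1$. So (b) now holds for all
remaining indices $j+v$ of~$B_r$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reciprocals}
\label{Recip}

\subsection{Isolating one conjugate}

We keep the notation of Subsection \ref{Windows}. For any $j$ and any integer
$u\ge0$ we have the identity
$$\lambda_{j+u}/\lambda_j\ =\ (\lambda_j\lambda_{j+1}\cdots\lambda_{j+u-1})^{q-1}
\leqno(*)$$
of functions on $L^\times$, where the empty product is~$1$.

\begin{Prop}\label{Isolate}
Assume that $k\ge4$ and let $\CB$ be a sparse family. Consider coefficients
$c_j\in L$ such that $c_0\ne0$, and such that $c_j=0$ unless $j$ lies in $[-s,s]$
or in a member of~$\CB$. Then $\sum_jc_j\lambda_j^{-1}$ is not constant
on~$X^\circ$.
\end{Prop}

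\begin{Proof}
Let $f\colon X\to L$ be any function that agrees with the sum on~$X^\circ$. It
suffices to prove that $\deg(f)\ge1$. Choose $N$ as in Proposition \ref{Net} and
set
$$g\ :=\ \lambda_s\cdot\prod_{i\in N}\lambda_i.$$
For every $j\ne0$ with $c_j\ne0$, one of the displayed factors of $g$ is
$\lambda_{j+u}$ for some $0\le u\le s-1$. Indeed, for $j\in[1,s]$ we can
take~$\lambda_s$, for $j\in[-s,-1]$ we can take~$\lambda_{-1}$, and otherwise we
use Proposition \ref{Net} (b). Let $g_j$ be the product obtained from $g$ on
replacing this factor by the right hand side of~$(*)$. Define $g_0$ likewise with
the factor $\lambda_s$ and $u=s$.

Then $g_j=g/\lambda_j$ on~$X^\circ$. Since $N$ is non-empty, the function $g$ and
all $g_j$ vanish at~$0$. Hence $gf=\sum_jc_jg_j$ on all of~$X$. For $j\ne0$ we
have $\deg(g_j)\le|N|+(q-1)(s-1)$. On the other hand
$$g_0\ =\ (\lambda_0\cdots\lambda_{s-1})^{q-1}\cdot\prod_{i\in N}\lambda_i$$
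has degree exactly $|N|+(q-1)s$ by Proposition \ref{Net} (a) and Lemma
\ref{TopForm}. So this is also the degree of~$gf$. As $\deg(g)\le|N|+1$, we
conclude that $\deg(f)\ge(q-1)s-1\ge1$.
\end{Proof}

\begin{Rem}\label{Shift}
\rm The index $0$ plays no special role. Applying $\lambda_{-j_0}$ to the values
of $\sum_jc_j\lambda_j^{-1}$ yields
$\sum_j\lambda_{-j_0}(c_j)\lambda_{j-j_0}^{-1}$, and one of these functions is
constant if and only if the other is.
\end{Rem}

\subsection{Large flats}

\begin{Thm}\label{Main}
Let $X\subset L$ be a flat of dimension $k$ with $k(k-d)>64n$. Then the constant
function $1$ and the $n$ functions $x\mapsto x^{-q^j}$ on $X^\circ$ are linearly
independent over~$L$. In particular, for every $c\in L^\times$ the function
$x\mapsto\Tr(c/x)$ is not constant on~$X^\circ$.
\end{Thm}

\begin{Proof}
Since $k\le n$, the assumption implies that $k>64$ and $k>d$. Cut the range of
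integers $s+1,\ldots,n-s-1$, which may be empty, into consecutive intervals of
length~$s$, the last one possibly shorter. Let $\CB$ be the resulting family.
Together with $[-s,s]$ it covers $\BZ/n\BZ$. By Proposition \ref{Isolate} and
Remark \ref{Shift} it suffices to show that $\CB$ is sparse.

We have $|\CB|\le n/s\le3n/k<3(k-d)/64$. The condition in Definition
\ref{SparseDef} is trivial for $r>|\CB|$, so consider $r\le|\CB|$ and set
$h:=2r$. Then $h<3(k-d)/32$, and hence $h\le(k-d)/4$ and $2h+1\le s$. By
Proposition \ref{Close} every index $j$ with $\Delta(j)\le h$ lies in $a+[-h,h]$
for some $a\in R_h$. For $a=0$ this interval meets no member of~$\CB$. For any
other $a$ it meets at most two, because its length is at most~$s$. By Proposition
\ref{Rare} the number of members containing such an index is therefore at most
$$2(|R_h|-1)\ \le\ \frac{32\,nh}{k(k-d)}\ <\ \frac h2\ =\ r.$$
Thus $\CB$ is sparse. The last assertion is the case $c_j=c^{q^j}$.
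\end{Proof}

\begin{Cor}\label{Nu}
For all $q$ and all $n\ge2$ we have
$d\le\nu(q,n)\le d+\min(64\ell,8\sqrt n)$.
\end{Cor}

\begin{Proof}
The reciprocals of $\BF_{q^d}$ lie in the proper subspace $\BF_{q^d}$ of~$L$,
which gives the lower bound. For $k:=\nu(q,n)$ Theorem \ref{Main} shows that
$k(k-d)\le64n$. Since $k\ge d$ and $k\ge k-d$, it follows that $k-d\le64n/d$ and
$(k-d)^2\le64n$.
\end{Proof}

\begin{Rem}\label{Circuits}
\rm By a theorem of Li and Yang \cite{LY}, any affine disperser
$\BF_2^n\to\BF_2$ for dimension $o(n)$ requires $3.1n-o(n)$ gates in circuits
over the full binary basis. By Corollary \ref{Nu} this bound applies, for
prime~$n$, to every single output bit of the inversion in $\BF_{2^n}$, in any
basis.
\end{Rem}

\subsection{Sums over cosets}

Let $k_0$ be the least positive integer with $k_0(k_0-d)>64n$, so that
$k_0\le d+8\sqrt n+1$. Fix $c\in L^\times$ and let $f\colon L\to\BF_q$ be the
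function $\Tr(c/x)$ with an arbitrary value at~$0$.

For any $\BF_q$-subspace $U\subset L$ the polynomial
$e_U(x):=x\prod_{u\in U\setminus\{0\}}(1-x/u)$ is $\BF_q$-linear with kernel~$U$;
see \cite[\S1.2]{Goss}. Its derivative is~$1$, so taking the logarithmic
derivative shows that
$$\sum_{u\in U}\frac1{x+u}\ =\ \frac1{e_U(x)}\qquad\hbox{for all }x\notin U.$$
This classical identity says that summing reciprocals over cosets yields the
reciprocals of another linear map; compare \cite[\S1.3]{Pink}.

\begin{Thm}\label{Derivatives}
Let $U\subset L$ be any $\BF_q$-subspace and $X$ any flat whose image in $L/U$
has dimension at least~$k_0$. Then $x\mapsto\sum_{u\in U}f(x+u)$ is not constant
on $X\setminus U$.
\end{Thm}

\begin{Proof}
On $X\setminus U$ this function equals $\Tr(c/e_U(x))$. The image $e_U(X)$ is a
flat of dimension at least~$k_0$, and $e_U$ maps $X\setminus U$ onto
$e_U(X)\setminus\{0\}$. Apply Theorem \ref{Main} to this flat.
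\end{Proof}

\begin{Cor}\label{Degree}
On any flat $X$ of dimension $k\ge k_0$ we have $\deg(f|X)>(q-1)(k-k_0)$.
\end{Cor}

\begin{Proof}
Choose a subspace $U\subset V$ of dimension $k-k_0$, and coordinates on $X$ of
which the first $k-k_0$ run along~$U$. The sum of a monomial over the cosets of
$U$ vanishes unless each of these coordinates has exponent at least $q-1$. If the
degree of $f|X$ were at most $(q-1)(k-k_0)$, its sum over the cosets would
therefore be constant. This contradicts Theorem \ref{Derivatives}.
\end{Proof}

\subsection{Small flats}

\begin{Thm}\label{Span}
There is an absolute constant $\gamma>0$ with the following property. If $n$ is
prime and $X\subset L$ is a flat of dimension $k\ge1$, the $\BF_q$-span $S$ of
$\{1/x\mid x\in X^\circ\}$ has dimension at least $\min(n,\gamma k^2)$.
\end{Thm}

\begin{Proof}
The functions $\lambda_j^{-1}$ on $X^\circ$ are pullbacks of elements of
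$\Hom_{\BF_q}(S,L)$, so at most $\dim S$ of them are linearly independent. We
have $d=1$, and by Theorem \ref{Main} we may assume that $k(k-1)\le64n$. After
shrinking $\gamma$ we may also assume that $T:=\lfloor(k-1)/2700\rfloor$ is
positive.

Choose $T$ intervals of length $s$ in $\BZ/n\BZ$ independently and uniformly at
random. Call an interval $B'$ \emph{$h$-close} to $B$ if $\Delta(j'-j)\le h$ for
some $j\in B$ and $j'\in B'$. For $1\le h\le2T$, Proposition \ref{Close} shows
that the difference of the first indices must then lie in
$R_h+[-(s+h-1),s+h-1]$. For a given $B$, by Proposition \ref{Rare} this has
probability at most
$$\frac{2k}{n}\cdot\Bigl(1+\frac{16\,nh}{k(k-1)}\Bigr)
\ \le\ \frac{128+32h}{k-1}\ \le\ \frac{160\,h}{k-1}.$$
Call a chosen interval \emph{bad} if, for some $r\ge1$, at least $r$ of the
others are $2r$-close to it. The probability of this is at most
$$\sum_{r=1}^T\binom Tr\Bigl(\frac{320\,r}{k-1}\Bigr)^r
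\ \le\ \sum_{r=1}^T\Bigl(\frac{320\,eT}{k-1}\Bigr)^r
\ \le\ \sum_{r\ge1}3^{-r}\ =\ \frac12.$$
So for some choice at least $T/2$ of the intervals are not bad. Keep only these.
They are pairwise disjoint, because $\Delta(0)=0$.

Suppose that there is a non-trivial linear relation on $X^\circ$ between the
$\lambda_j^{-1}$ for $j$ in their union. Let $j_0$ be an index with non-zero
coefficient, and let $B$ be the interval containing it. After a shift by $-j_0$
the interval $B$ lies in $[-s,s]$, and the others form a sparse family, because
$B$ is not bad. This contradicts Proposition \ref{Isolate} and Remark
\ref{Shift}. Therefore $\dim S\ge sT/2$, which proves the theorem.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The special case $q=2$ and $n$ prime}
\label{Special}

\subsection{Setup}

In this section $q=2$ and $n$ is prime. We fix an integer $m\ge1$ and assume that
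the dimension of $X$ satisfies $k\ge10(mn^3)^{1/4}$. We set
$$w:=\sqrt{mn},\qquad h:=\lceil4w\rceil,\qquad b:=\lceil3n/h\rceil,\qquad t:=2b,
\qquad I:=[0,\,m(t+2)+1].$$
From $k\le n$ we get $w\ge100m$, and hence $h\le5w$. As $k^2\ge100nw$, it follows
that $k(k-1)>16nh$, and in particular that $16h<k-1$. Moreover we have
$3\le b\le3w/4m+1\le h$ and $|I|\le3w/2+4m+2\le2w\le h$. For any subset
$J\subset\BZ/n\BZ$ we abbreviate $\lambda_J:=\prod_{j\in J}\lambda_j$.

\begin{Lem}\label{TwoIntervals}
For any interval $I'$ of length at most $h$ that is disjoint from~$I$, the
$\mu_i$ for $i\in I\cup I'$ are linearly independent.
\end{Lem}

\begin{Proof}
By Lemma \ref{Ore} (b) a dependence must involve both intervals. It therefore
yields a relation for the first index $j$ of $I'$ with both degrees at most
$h-1$. Proposition \ref{Rare} shows that $R_h=\{0\}$, so $j\in[-h,h]$ by Lemma
\ref{Balance}. But then $I\cup I'$ lies in an interval of length $3h\le k$, which
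contradicts Lemma \ref{Ore} (b).
\end{Proof}

\subsection{The multiplier}

We need Rado's theorem \cite{Rado}: given finitely many finite subsets of a
vector space, of which any $r$ together span a space of dimension at least~$r$,
one can choose one vector from each so that the chosen vectors are linearly
independent.

Starting directly after~$I$, cut the complement of $I$ into $T$ consecutive
\emph{blocks} of length $b$ and a remainder of length less than~$b$. Then
$1\le T\le n/b\le h/3$.

\begin{Lem}\label{Transversal}
There is a set $N_1$ consisting of one index from each block such that the
$\mu_i$ for $i\in I\cup N_1$ are linearly independent.
\end{Lem}

\begin{Proof}
Group the blocks into \emph{segments} of $\lfloor h/b\rfloor$ consecutive blocks,
the last one possibly smaller. Since $\lfloor h/b\rfloor\ge h/2b$, the number of
segments is at most $2n/h+1\le b$. Among any $r$ blocks, at least $r/b$ thus lie
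in one segment, and these contain at least $r$ indices. By Lemma
\ref{TwoIntervals} the corresponding $\mu_i$ are linearly independent modulo
$\langle\mu_i\mid i\in I\rangle$. Apply Rado's theorem in the quotient of
$V^\vee$ by this span.
\end{Proof}

\begin{Cons}\label{Multiplier}
\rm We set
\begin{eqnarray*}
N&:=&N_1\cup\{\,l(t+2),\ l(t+2)+1\mid0\le l\le m\,\},\\
J_0&:=&\{\,l(t+2)+2\mid0\le l<m\,\},\\
D&:=&|N|+m(t-1)\ =\ T+|I|-m.
\end{eqnarray*}
A \emph{gap} is a maximal interval in the complement of~$N$. There are $m$
\emph{long} gaps, which have length $t$ and begin at the elements of~$J_0$. Each
of them is directly preceded by two elements of~$N$. All other gaps have length
at most $2b-2=t-2$. Note also that $D\le h/3+2w\le4w$.
\end{Cons}

\begin{Prop}\label{Division}
For any subset $J\subset\BZ/n\BZ$ with $|J|\le m$, the function
$\lambda_N/\lambda_J$ on $L^\times$ equals a non-empty product $g_J$ of
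functions~$\lambda_i$. On $X$ we have $\deg(g_{J_0})=D$, and $\deg(g_J)<D$ for
all $J\ne J_0$.
\end{Prop}

\begin{Proof}
Set $N':=N\setminus J$ and $J':=J\setminus N$, so that
$\lambda_N/\lambda_J=\lambda_{N'}/\lambda_{J'}$. The set $N'$ is non-empty,
because $|N|>m$. Assign each element of $J'$ to the next element of $N'$ in the
cyclic order. Consider any $i\in N'$ to which something is assigned. Let $j_i$ be
the first element assigned to it, and set $P_i:=[j_i,i-1]$. From $(*)$ we obtain
$$\lambda_i/\lambda_{J'\cap P_i}\ =\ \lambda_{j_i}\cdot\lambda_{P_i\setminus J'}.$$
Let $g_J$ arise from $\lambda_{N'}$ by replacing each such $\lambda_i$ with the
right hand side. Then $g_J=\lambda_N/\lambda_J$ on~$L^\times$.

The intervals $P_i$ are disjoint and contain no element of~$N'$. So an element of
$P_i\setminus J'$ lies either in $N\cap J$ or outside $N\cup J$. Let $\Phi$ be
the set of all elements of the second kind, for all~$i$. Then $g_J$ has at most
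$|N|+|\Phi|$ factors.

Charge each element of $\Phi$ to the last element $j\in J$ before it. This $j$
lies in the same~$P_i$, and no element of $N$ lies strictly between the two.
There are three cases.
\begin{itemize}
\item[(a)] If $j\notin N$, only later elements of its own gap are charged to it.
Their number is at most $t-1$, with equality only if $j\in J_0$.
\item[(b)] If $j\in N$ is not directly followed by a long gap, at most $t-2$
elements are charged to it.
\item[(c)] If $j\in N$ is directly followed by a long gap, at most $t$ elements
are charged to it. If there are any, then $j$ lies in some $P_i$ and differs
from~$j_i$. So $j-1\in P_i\cap N\subset J$, and nothing is charged to $j-1$. The
two elements together receive at most $t<2(t-1)$.
\end{itemize}
The pairs in (c) are disjoint. It follows that $|\Phi|\le(t-1)|J|$, with equality
only if $J\subset J_0$. For $J\ne J_0$ we conclude that $|\Phi|<m(t-1)$, and
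hence that $\deg(g_J)<D$.

For $J=J_0$ the $P_i$ are the long gaps. So $g_{J_0}$ is the product of the
$\lambda_i$ for all $i\in I\cup N_1$ except the $m$ indices directly after the
long gaps. It has degree $D$ by Lemmas \ref{Transversal} and \ref{TopForm}.
\end{Proof}

\subsection{Points on the hyperbola}

\begin{Thm}\label{Hyperbola}
Let $n$ be prime, let $Y\subset\BF_{2^n}$ be a flat of codimension $m\ge1$, and
let $X\subset\BF_{2^n}$ be a flat of dimension $k\ge10(mn^3)^{1/4}$. Then the
equation $xy=1$ has at least $2^{k-4\sqrt{mn}}$ solutions $(x,y)\in X\times Y$,
and in particular at least one.
\end{Thm}

\begin{Proof}
The characteristic function of $Y$ has the form
$\prod_{i=1}^m(\Tr(c_iy)+\varepsilon_i)$, where $c_1,\ldots,c_m\in L$ are
linearly independent over $\BF_2$ and $\varepsilon_i\in\BF_2$. Let $F(x)$ be its
value at $y=1/x$. Expand the product and remove repeated factors by means of
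$\lambda_j^2=\lambda_{j+1}$. Each such step lowers the number of factors. On
$L^\times$ we thus obtain
$$F\ =\ \sum_{|J|\le m}a_J\,\lambda_J^{-1},$$
where for $|J|=m$ the coefficient $a_J$ is the permanent of the matrix
$(\lambda_j(c_i))_{1\le i\le m,\,j\in J}$. In characteristic $2$ this is its
determinant.

For $J=J_0$ the matrix is $(\sigma^l(c_i^4))_{1\le i\le m,\,0\le l<m}$ with
$\sigma:=\lambda_{t+2}$. As $n$ is prime and $0<t+2<n$, the automorphism $\sigma$
has the fixed field~$\BF_2$. The determinant is thus the Moore--Casorati
determinant of $m$ elements that are linearly independent over the fixed field,
and so it is non-zero.

By Proposition \ref{Division} the function $G:=\sum_Ja_Jg_J$ on $X$ therefore has
degree exactly~$D$. It vanishes at $0$ if $0\in X$, and it equals $\lambda_NF$
on~$X^\circ$. So every $x\in X$ with $G(x)\ne0$ yields a solution $(x,1/x)$.
Finally, by the minimum distance of Reed--Muller codes, a non-zero function of
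degree $D$ on $\BF_2^k$ is non-zero at $2^{k-D}$ or more points. Since
$D\le4\sqrt{mn}$, the theorem follows.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
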